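\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}

\newcommand\kk{\mathbf{k}}
\newcommand\n{\mathbf{n}}
\newcommand\mPl{m_{\rm Pl}}
\newcommand\vol{{\rm vol}}
\newcommand\Qh{\widehat{Q}}
\newcommand\sA{\mathsf{A}}
\newcommand\sB{\mathsf{B}}
\newcommand\cH{\mathcal{H}}

\begin{document}

\title{Stable electromagnetism with dimension-five operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which Lorentz-violating dimension-five extensions of Maxwell theory have a consistent
classical evolution, for an arbitrary background tensor. In curved spacetime, an energy estimate
uniform in the Planck mass requires the operator to factorize into a nontimelike vector $n_\mu$ and the
wave operator of a second metric whose cone contains the light cone. For spacelike $n_\mu$, it also
requires the twist of $n_\mu$ not to be spacelike. We prove that these conditions are sufficient when
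they hold strictly. In Minkowski spacetime the classification is complete: among the 36 constant
coefficients, the stable theories with finite signal speed form exactly the 13-parameter factorized
family. Their birefringence is proportional to the excess of the front speed over the speed of light,
and it vanishes somewhere on the sky.
\end{abstract}

\maketitle

\section{I. Introduction}

Small violations of Lorentz and CPT symmetry are among the few traces that physics at the Planck scale
$\mPl$ could leave at accessible energies, and photons provide some of the sharpest tests~\cite{Data}.
Such effects are described by the Standard-Model Extension~\cite{Colladay,Gravity}, whose first
nonrenormalizable photon operators have dimension five.

Myers and Pospelov built one such operator from a background four-vector~\cite{MP}. Kosteleck\'y and
Mewes showed that a general constant background has 36 dimension-five coefficients, 16 of which produce
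birefringence at first order~\cite{KM}. Campanelli constructed the curved-spacetime Lagrangian under the
hypothesis that the background is a single vector, found two terms, and applied them to
cosmology~\cite{Campanelli}. The operators for general backgrounds in curved spacetime were later
listed by Kosteleck\'y and Li~\cite{KL}.

Whether these Lagrangians define a sensible evolution has been examined one model at a time, and in
flat spacetime. Reyes found that the timelike Myers-Pospelov model is unstable, while the spacelike one
has real frequencies in its preferred frame, though not after a boost~\cite{Reyes}. Special
orientations of the two-term model were studied in~\cite{Campanelli}. The closest work to ours is that
of Ferreira, Lisboa-Santos, Maluf, and Schreck~\cite{Ferreira}. They wrote the background as a vector
times a symmetric tensor, and found subluminal propagation when this tensor is the Minkowski metric and
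the vector is spacelike. They also treated the Myers-Pospelov term, and left the general symmetric
tensor for future study. To our knowledge, there is no classification for general backgrounds, and no
well-posedness theorem in curved spacetime.

This paper provides both. We make no hypothesis on the background, and we keep the terms containing its
derivatives. We show that the product form, an ansatz in~\cite{Ferreira}, is forced by stability, and we
find exactly which products are allowed. The existence of a preferred four-vector, assumed
in~\cite{MP,Campanelli}, thus becomes a consequence. For a varying background we find a further
condition, on the twist of this vector, which has no counterpart for constant coefficients.

We rely on three classical ideas: G{\aa}rding's hyperbolic polynomials~\cite{Garding,Hormander}, Leray's
use of a separating operator as a multiplier~\cite{Leray}, and Lax's use of oscillating solutions to
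rule out estimates~\cite{Lax}. Hyperbolic polynomials were applied to modified dispersion relations
in~\cite{Raetzel}. Positive conserved quantities other than the energy are known for
higher-derivative Chern-Simons theories in three dimensions~\cite{Kaparulin}.

Throughout, the Lagrangian is treated as exact, as in~\cite{Reyes,Ferreira}, and stability means linear
stability. A model that fails our tests can still serve as a perturbative description below a cutoff.

\section{II. Curved spacetime}

We use the signature $(+,-,-,-)$ and set $\ell=1/\mPl$. The dual field strength is
$\widetilde F^{\mu\nu}=\frac12E^{\mu\nu\alpha\beta}F_{\alpha\beta}$, with
$E^{0123}=1/\sqrt{-g}$. The letters $c$ and $C$ denote positive constants.

\subsection{IIa. Lagrangian}

We consider
\begin{eqnarray}
\label{L}
\mathcal L&=&-\frac14F_{\mu\nu}F^{\mu\nu}
+\frac{\ell}{4}\,T^{\mu\nu\alpha\beta\gamma}F_{\mu\nu}\nabla_\gamma F_{\alpha\beta}\nonumber\\
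&&+\,\frac{\ell}{4}\,\chi^{\mu\nu\alpha\beta}F_{\mu\nu}F_{\alpha\beta}-J^\mu A_\mu ,
\end{eqnarray}
where $T$ and $\chi$ are arbitrary smooth tensors independent of $\ell$. The tensor $\chi$ accounts for
the terms in which the extra derivative acts on the background.

Up to a divergence and a redefinition of $\chi$, the second term can be written as
\begin{equation}
\label{normal}
\mathcal L^{(5)}=\frac{\ell}{2}\,k_\kappa{}^{\alpha\beta}F_{\alpha\lambda}\nabla_\beta\widetilde F^{\kappa\lambda},
\end{equation}
with $k_\kappa{}^{\alpha\beta}$ symmetric in $\alpha\beta$. The counting behind this is that
of~\cite{KM}, and we give the short proof.

Freeze the coefficients at a point. In momentum space, $T$ contributes to the field equation an
antisymmetric matrix that is cubic in $p$ and annihilates $p$. Its dual is a two-form $W(p)$ with
$p\wedge W=0$. By exactness of the Koszul complex, a polynomial form of degree less than four that is
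annihilated by $p\,\wedge$ is a polynomial multiple of $p$. Hence
\begin{equation}
\label{K}
W=p\wedge K,\qquad K_\kappa(p)=k_\kappa{}^{\alpha\beta}p_\alpha p_\beta .
\end{equation}
We write $K\simeq K'$ if $K-K'=(v\cdot p)\,p$ for some vector $v$. This is the only ambiguity in $K$,
so there are $40-4=36$ coefficients. All of them are realized by Eq.~(\ref{normal}), which for constant
coefficients and $\chi=0$ gives
\begin{equation}
\label{flat}
\partial_\mu F^{\mu\lambda}-\ell\,k_\kappa{}^{\alpha\beta}\partial_\alpha\partial_\beta\widetilde F^{\kappa\lambda}=J^\lambda .
\end{equation}

It remains to remove the tensors $T$ with $K\simeq0$. The part of $T$ symmetric under
$\mu\nu\leftrightarrow\alpha\beta$ is a divergence plus a $\chi$ term. The antisymmetric part has 60
components, so those with $K\simeq0$ form a space of dimension 24. This space is spanned by the
antisymmetric parts of the 24 tensors $u^{\mu\nu}{}_\rho E^{\rho\gamma\alpha\beta}$, which drop out of
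Eq.~(\ref{L}) by the Bianchi identity.\footnote{These antisymmetric parts are independent. If one of
them vanishes, the Bianchi identity gives $u^{\mu\nu}{}_\rho\,p_\mu y^\rho=0$ for every $y$ orthogonal
to $p$. Then $u^{\mu\nu}{}_\rho=\delta^\mu_\rho v^\nu$, and antisymmetry in $\mu\nu$ forces $v=0$.}
This proves Eq.~(\ref{normal}).

The polynomial
\begin{equation}
\label{G}
G(p)=(p\cdot K)^2-p^2K^2
\end{equation}
depends only on $W$. For timelike $p$, the part of $K$ orthogonal to $p$ is spacelike or zero.
Therefore $G(p)\ge0$ for timelike $p$, with equality only if $W(p)=0$. In particular, if
$K\not\simeq0$, then $G>0$ for almost every timelike $p$.

\subsection{IIb. Well-posedness}

Let $t$ be a smooth function with timelike gradient near a point $x_0$, and take it as the coordinate
$x^0$. For a field $u$ define
\begin{equation}
\|u\|_\tau^2=\int_{t=\tau}\!d^3x\left(|u|^2+|\partial u|^2\right),
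\end{equation}
where $\partial$ includes the time derivative and $|\cdot|$ is the Euclidean norm of the components.
We call the theory {\it well posed at $x_0$} for $t$ if there are a neighborhood $U$ and constants $C$ and
$\ell_0$ such that
\begin{equation}
\label{E}
\|F\|_\tau\le C\int_{-\infty}^{\tau}\!dt\,\|J\|_t
\end{equation}
for all $\tau$, all $0<\ell\le\ell_0$, and all smooth $A_\mu$ compactly supported in $U$. Here $J$ is the
current that the field equation assigns to $A_\mu$. Equation~(\ref{E}) is the usual energy estimate of
Maxwell theory. Since $C$ does not depend on $\ell$, it also excludes instabilities with growth rates of
order $\mPl$.

The backgrounds that will emerge have the form
\begin{equation}
\label{fact}
K_\kappa\simeq Q(p)\,n_\kappa,\qquad Q(p)=q^{\alpha\beta}p_\alpha p_\beta .
\end{equation}
We call $K$ {\it admissible} if it has this form, with
\begin{eqnarray}
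\label{C1}
&&n\neq0,\qquad n^2\le0,\\
\label{C2}
&&\emptyset\neq\{p:Q(p)>0\}\subset\{p:p^2>0\}.
\end{eqnarray}
Condition~(\ref{C2}) makes $q^{\alpha\beta}$ a Lorentzian metric. Indeed, $Q\le0$ on a spacelike
hyperplane, so $Q$ has exactly one positive eigenvalue. It has no kernel, because no straight line
consists entirely of timelike vectors. Passing to dual cones, Eq.~(\ref{C2}) says that the signal cone
of this metric contains the light cone. It also gives $Q<0$ at every spacelike $p$, since $Q$ takes
positive values arbitrarily close to each of its nonzero null vectors.

Finally, we define the twist of $n_\mu$,
\begin{equation}
w^\mu=E^{\mu\nu\alpha\beta}n_\nu\partial_\alpha n_\beta .
\end{equation}
It is orthogonal to $n_\mu$, and its causal character is unchanged when $n_\mu$ is rescaled.

\medskip
\noindent{\bf Result 1.} {\it Let $G(dt)\neq0$ at $x_0$.

($i$) If the theory is well posed at $x_0$ for $t$, then $K$ is admissible near $x_0$, with
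$Q(dt)>0$. Moreover, $w^2\ge0$ at all nearby points where $n^2<0$.

($ii$) Conversely, let $K$ be admissible near $x_0$, with $Q(dt)>0$ and $n^2<0$. Suppose that $Q<0$ for
all nonzero null $p$, and that either $w^2>0$ or $w$ vanishes identically. Then the theory is well posed
at $x_0$ for $t$, whatever the metric and $\chi$.}
\medskip

Thus the necessary and the sufficient conditions differ only in cases of equality. We prove ($ii$) in
Sec.~IId and ($i$) in Sec.~IIe.

\subsection{IIc. Equations of motion}

Let $K\simeq Qn$, with $Q$ and $n\neq0$ smooth. We work in a fixed chart and use differential forms,
with $i_X$ the interior product and $F_\alpha=F_{\alpha\lambda}dx^\lambda$. Replacing $\nabla$ by
$\partial$ only changes $\chi$, so the Lagrangian four-form is
\begin{equation}
\label{forms}
-\frac12F\wedge\cH F+\frac{\ell}{2}\,q^{\alpha\beta}\,n\wedge F_\alpha\wedge\partial_\beta F-A\wedge j .
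\end{equation}
Here $j$ is the three-form dual to $J$, and $\cH=*+\mathcal O(\ell)$ is a pointwise linear map for which
$F'\wedge\cH F$ is symmetric in $F$ and $F'$.

Choose a vector field $Z$ with $n(Z)=1$, and let $\nu=i_Z\vol$, where $\vol$ is the volume form. Every
three-form is the sum of a multiple of $n$ and a multiple of $\nu$. The field equation can then be
written as
\begin{equation}
\label{eom}
d(\cH F)=\ell\,(n\wedge Y+\rho\,\nu)-j .
\end{equation}
Its highest derivatives are those of Eq.~(\ref{flat}), so that
\begin{equation}
\label{Y}
Y=\Qh F+\mathcal O(\partial F,F),\qquad \rho=\mathcal O(\partial F,F),
\end{equation}
with $\Qh=q^{\alpha\beta}\partial_\alpha\partial_\beta$. The symbol $\mathcal O(\ldots)$ stands here for
a linear combination of its arguments with smooth coefficients.

We need $\rho$ more precisely. Set
\begin{equation}
b=n\wedge F,\qquad m^\beta=q^{\alpha\beta}n_\alpha ,
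\end{equation}
and vary $A$ by $\phi\,n$, so that $F$ varies by $f=d\phi\wedge n+\phi\,dn$. Let $\approx$ denote
equality up to exact forms and terms $\phi\,\mathcal O(\partial b,F)$. We have
$n\wedge\partial_\beta F=\mathcal O(\partial b,F)$ and
$n\wedge f_\alpha=n_\alpha\,d\phi\wedge n+\phi\,n\wedge(dn)_\alpha$. Using $dF=0$, we find
\begin{eqnarray}
q^{\alpha\beta}n\wedge f_\alpha\wedge\partial_\beta F
&\approx&m^\beta d\phi\wedge n\wedge\partial_\beta F\nonumber\\
&\approx&-\phi\,m^\beta\partial_\beta F\wedge dn .
\end{eqnarray}
In the other half of the variation, we first drop the multiples of $n$ from $\partial_\beta f$, and then
use $n\wedge F_\alpha=n_\alpha F-i_{\partial_\alpha}b$. This gives
\begin{eqnarray}
q^{\alpha\beta}n\wedge F_\alpha\wedge\partial_\beta f
&\approx&m^\beta F\wedge(d\phi\wedge\partial_\beta n+\partial_\beta\phi\,dn)\nonumber\\
&\approx&-\phi\,m^\beta\partial_\beta F\wedge dn .
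\end{eqnarray}
The two halves add, and therefore
\begin{equation}
\label{rho}
\rho\,\vol=-m^\beta\partial_\beta F\wedge dn+\mathcal O(\partial b,F).
\end{equation}

\subsection{IId. Energy estimate}

Assume the hypotheses of Result 1($ii$). There is a timelike vector field $X$, with $dt(X)>0$, such that
\begin{equation}
\label{X}
n(X)=0,\qquad w=\lambda X
\end{equation}
for a smooth function $\lambda$. If $w$ is timelike, we take $X=\pm w$. If $w\equiv0$, we take any
timelike $X$ orthogonal to the spacelike vector $n$.

{\it The multiplier.} For two-forms $V,V'$ and a covector $\xi$, define matrices $\sA^\mu$ by
\begin{equation}
\label{Amu}
\langle V',\sA^\mu\xi_\mu V\rangle\,d^4x
=i_XV'\wedge\xi\wedge\cH V-i_X\cH V'\wedge\xi\wedge V .
\end{equation}
They are symmetric, because the antisymmetric part of the right-hand side is proportional to
$\xi\wedge i_X(V'\wedge\cH V-\cH V'\wedge V)=0$. For $\ell=0$ and $V'=V$, Eq.~(\ref{Amu}) is twice the
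Maxwell stress tensor of $V$ contracted with $\xi$ and $X$. Hence, at $\ell=0$, $\sA^\mu\xi_\mu$ is
positive definite for every future-directed timelike $\xi$.

We multiply Eq.~(\ref{eom}) from the left by $i_XY$, and subtract $i_X\cH Y\wedge dF=0$. The key point
is that the dimension-five term cancels:
\begin{equation}
i_XY\wedge n\wedge Y=0 .
\end{equation}
This follows by applying $i_X$ to the five-form $n\wedge Y\wedge Y=0$ and using $n(X)=0$. We are left with
\begin{equation}
\label{identity}
\langle Y,\sA^\mu\partial_\mu F+\sB F\rangle\,d^4x=\ell\,\rho\,Y(X,Z)\,\vol-i_XY\wedge j ,
\end{equation}
where the matrix $\sB$ is smooth and bounded uniformly in $\ell$.

For any symmetric matrices $\sA^\mu(x)$ and any multiplet $V$, direct differentiation gives
\begin{equation}
\label{div}
\langle\Qh V,\sA^\nu\partial_\nu V\rangle=\partial_\mu\mathcal T^\mu+\mathcal O(|\partial V|^2),
\end{equation}
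where
\begin{equation}
\label{Tmu}
\mathcal T^\mu=q^{\mu\alpha}\langle\partial_\alpha V,\sA^\nu\partial_\nu V\rangle
-\frac12q^{\alpha\beta}\langle\partial_\alpha V,\sA^\mu\partial_\beta V\rangle .
\end{equation}
With $V=F$ and the matrices~(\ref{Amu}), this accounts for the leading term of Eq.~(\ref{identity}).

{\it Positivity.} We may choose the spatial coordinates and the basis of two-forms so that, at $x_0$ and
for $\ell=0$, one has $q^{\alpha\beta}=q^{00}{\rm diag}(1,-1,-1,-1)$ and $\sA^0=1$. With these frozen
coefficients,
\begin{equation}
\frac{\mathcal T^0}{q^{00}}=\frac12\left(|\dot F|^2+|\nabla F|^2\right)+\langle\dot F,\sA^j\partial_jF\rangle .
\end{equation}
The covectors $(|\kk|,\pm\kk)$ are null for $Q$. By hypothesis they are then timelike for the spacetime
metric, so $|\kk|\pm\sA^jk_j$ are positive definite. Thus the norm of $\sA^jk_j$ is at most
$(1-\delta)|\kk|$ for some $\delta>0$. Plancherel's theorem gives
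\begin{equation}
\label{pos}
\int_{t=\tau}\!d^3x\,\mathcal T^0\ge c\int_{t=\tau}\!d^3x\,|\partial F|^2 .
\end{equation}
If $U$ and $\ell_0$ are small enough, the true coefficients are uniformly close to the frozen ones, and
Eq.~(\ref{pos}) persists with a smaller $c$.

{\it Remaining terms.} Call a term negligible if it equals $\partial_\mu\mathcal R^\mu+r$, with
\begin{eqnarray}
|\mathcal R|&\le&C\,(|F|+|\partial F|)\,(\ell|\partial F|+|F|+|J|),\nonumber\\
|r|&\le&C\,(|F|+|\partial F|)\,(|F|+|\partial F|+|J|+|\partial J|),\nonumber
\end{eqnarray}
and $C$ independent of $\ell$. All terms of Eq.~(\ref{identity}) containing $Y-\Qh F$ are negligible.
Products of $\Qh F$ with an undifferentiated $F$ or $J$ are negligible after one integration by parts.

This leaves $\ell\rho\,\Qh e$, where $e=F(X,Z)$. Since $F=n\wedge i_ZF+i_Zb$, Eq.~(\ref{X}) gives
$F\wedge dn=\lambda e\,\vol+\mathcal O(b)$. Equation~(\ref{rho}) becomes
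\begin{equation}
\rho=-\lambda\,m^\beta\partial_\beta e+\mathcal O(\partial b,F).
\end{equation}
The term $\ell\lambda\,(\Qh e)\,m^\beta\partial_\beta e$ is negligible by Eq.~(\ref{div}) with $V=e$.

The last terms have the form $\ell\,(\Qh e)\,y^\beta\partial_\beta b_I$, where $b_I$ is a component of
$b$ and $y^\beta$ is smooth. Apply Eq.~(\ref{div}) to $V=(e,b_I)$ with off-diagonal matrices. Up to a
negligible term, this expression equals $-(y^\beta\partial_\beta e)\,\ell\,\Qh b_I$. But
Eq.~(\ref{eom}) itself says that $\ell\,\Qh b=\mathcal O(\partial F,F,J)$, with coefficients bounded as
$\ell\to0$. These terms are therefore negligible too.

{\it Conclusion.} We have shown that $\partial_\mu(\mathcal T^\mu-\mathcal R^\mu)=r$. Integrate over
$t\le\tau$ and use Eq.~(\ref{pos}). For small $\ell_0$, the boundary term $\ell|\partial F|^2$ is absorbed
by the left-hand side. The $L^2$ norms of $F$ and $J$ on the slice are bounded by
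$\int^\tau\!dt\,\|F\|_t$ and $\int^\tau\!dt\,\|J\|_t$. With $\Phi(\tau)=\sup_{t\le\tau}\|F\|_t$, we obtain
\begin{equation}
\Phi(\tau)^2\le C\,\Phi(\tau)\int_{-\infty}^\tau\!dt\left(\|F\|_t+\|J\|_t\right).
\end{equation}
Gronwall's lemma on the bounded set $U$ gives Eq.~(\ref{E}), and Result 1($ii$) follows.

The estimate also yields retarded solutions. The hypotheses are unchanged under $t\to-t$, so the
time-reversed version of Eq.~(\ref{E}) holds as well. Let $J^\nu=\nabla_\mu\Pi^{\mu\nu}$, with $\Pi$
antisymmetric, smooth, and compactly supported in $U\cap\{t\ge t_0\}$. For a test field $A'$ with current
$J'$, integration by parts gives
\begin{equation}
\left|\int\vol\;J\cdot A'\right|\le C\int_{t_0}^\infty\!dt\,\|J'\|_t .
\end{equation}
The field operator is symmetric. By the Hahn-Banach theorem, there is then a distributional solution in
$U$ with source $J$ that vanishes for $t<t_0$.

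\subsection{IIe. Instabilities}

We now prove Result 1($i$). We use Result 2 below, whose proof is independent of this one. Suppose that
Eq.~(\ref{E}) holds in $U$, shrunk so that $G(dt)\neq0$ throughout. Place the origin at any point of
$U$, and let $h$ be a smooth compactly supported function with $h(0)=1$.

{\it Factorization.} Suppose that the frozen equation~(\ref{flat}), with $\ell=1$ and $J=0$, has a
solution $a\,e^{-ip\cdot x}$ with real wave vector, ${\rm Im}\,\omega=\sigma>0$, and $p\wedge a\neq0$.
Consider
\begin{equation}
A=a\,h(x/\sqrt\ell)\,e^{-ip\cdot x/\ell}.
\end{equation}
On its support, the coefficients differ from the frozen ones by $\mathcal O(\sqrt\ell)$. A derivative
acting on $h$ is smaller by a factor $\sqrt\ell$ than one acting on the exponential. The leading term of
$J$, of order $\ell^{-2}$, cancels. Writing $\mathcal V=\ell^{3/2}$ for the spatial volume of the packet,
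we have
\begin{equation}
\|F\|_0\ge c\,\ell^{-2}\mathcal V^{1/2},\qquad
\|J\|_t\le C\,\ell^{-5/2}\mathcal V^{1/2}e^{\sigma t/\ell}.
\end{equation}
At $\tau=0$, the right-hand side of Eq.~(\ref{E}) is then $\mathcal O(\ell^{-3/2}\mathcal V^{1/2})$. As
$\ell\to0$, the estimate fails for the real or the imaginary part of $A$.

The frozen theory must therefore be stable in the frame defined by $dt$. By Result 2, $K$ is admissible
and $Q(dt)>0$ at each point of $U$. The direction of $n$ is the one-dimensional kernel of the linear map
$n'\mapsto n'\wedge W$, so $n$ and $Q$ can be chosen smooth.

{\it Twist.} Suppose now that $n^2<0$ and $w^2<0$ at the origin, and keep $\ell$ fixed and small. For
$A=\phi\,n$, the third derivatives of $\phi$ cancel in Eq.~(\ref{eom}). Hence $\phi\mapsto j$ is a
second-order operator. Its principal symbol at the origin is a three-form $s(p)$, and current
conservation gives $p\wedge s=0$. By Eqs.~(\ref{eom}) and (\ref{rho}), $n\wedge s=\pm\varrho\,\vol$, where
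\begin{equation}
\label{varrho}
\varrho(p)=R_\ell(p)+\ell\,(m\cdot p)(w\cdot p).
\end{equation}
Here $R_\ell\,\vol=-(p\wedge n)\wedge\cH(p\wedge n)$, so that $R_\ell=R+\mathcal O(\ell)$ with
\begin{equation}
\label{R}
R(p)=(n\cdot p)^2-n^2p^2 .
\end{equation}

Both $R_\ell$ and $w\cdot p$ depend only on $p$ modulo $n$. On this three-dimensional space $R_\ell$ has
signature $(+,-,-)$. Since $m\cdot n=Q(n)<0$, we can use $m\cdot p$ as the fourth coordinate. Completing
the square in Eq.~(\ref{varrho}) leaves the term
\begin{equation}
-\frac{\ell^2}{4}\,R_\ell^{-1}(w,w)\,(m\cdot p)^2 ,
\end{equation}
whose coefficient is positive because $w$ is spacelike. Thus $\varrho$ has signature $(+,+,-,-)$.

Since $\varrho(dt)>0$ for small $\ell$, there is a plane containing $dt$ on which $\varrho$ is positive
definite. It follows that $\varrho(p)=0$ for some $p$ with real wave vector and
${\rm Im}\,\omega=\sigma>0$. For this $p$, we have $Q(p)\neq0$, because $Q$ is Lorentzian with
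$Q(dt)>0$. We also have $p\wedge n\neq0$, because ${\rm Im}\,p$ is timelike. The conditions
$n\wedge s=p\wedge s=0$ then imply $s=n\wedge p\wedge a'$ for some covector $a'$. Consider, for large $\Lambda$,
\begin{equation}
A=(n+\Lambda^{-1}a)\,h(\sqrt\Lambda\,x)\,e^{-i\Lambda p\cdot x}.
\end{equation}
The constant covector $a$ contributes to $j$ a term proportional to
$\Lambda^2\ell\,Q(p)\,n\wedge p\wedge a$, and we choose it to cancel $\Lambda^2s$. With
$\mathcal V=\Lambda^{-3/2}$, we get
\begin{equation}
\|F\|_0\ge c\,\Lambda^2\mathcal V^{1/2},\qquad
\|J\|_t\le C\,\Lambda^{5/2}\mathcal V^{1/2}e^{\Lambda\sigma t}.
\end{equation}
This contradicts Eq.~(\ref{E}) as $\Lambda\to\infty$, and completes the proof of Result 1.

The twist condition is restrictive even when the metric is flat. Take
$n=\cos\theta\,dx+\sin\theta\,dy$ and $Q=\omega^2-v^2|\kk|^2$, with $v>1$. A static helix,
$\theta\propto z$, has timelike twist and is well posed. A uniformly rotating vector, $\theta\propto t$,
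has spacelike twist and is ill posed, however slow the rotation. The two backgrounds have the same
frozen coefficients, up to a rotation.

In a flat Friedmann-Robertson-Walker universe, the same $Q$ in the comoving orthonormal frame, together
with $n\propto dz$, gives a well-posed birefringent theory. The timelike vector used for the
cosmological applications of~\cite{Campanelli}, instead, fails for every time function with $G(dt)\neq0$.

\section{III. Minkowski spacetime}

For constant coefficients, with $\chi=0$, we can settle the cases of equality as well.

\subsection{IIIa. Dispersion relations}

For $A\propto e^{-ip\cdot x}$, Eq.~(\ref{flat}) reads
\begin{equation}
\label{matrix}
p^2A-(p\cdot A)\,p+SA=-J,\qquad S^{\lambda\nu}=i\ell\,E^{\kappa\lambda\mu\nu}K_\kappa p_\mu .
\end{equation}
The matrix $S$ annihilates $p$ on both sides, and its eigenvalues are $0$, $0$, and $\pm\ell\sqrt G$. One
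checks this in the rest frame of a timelike $p$, and it extends to all $p$ because the characteristic
polynomial of $S$ is polynomial in $p$. Thus $\det(p^2+S)=(p^2)^2P$, where
\begin{equation}
\label{P}
P(p)=(p^2)^2-\ell^2G(p)
\end{equation}
is the known dispersion polynomial~\cite{CFJ,KM}.

Let $N$ be the four-velocity of an inertial frame, and write $p=(\omega,\kk)$ in that frame. The theory
is {\it stable in the frame $N$} if it has no plane wave with real $\kk$, nonreal $\omega$, and
$F\neq0$. For such momenta $p^2\neq0$, so the Lorenz gauge can be imposed. Stability therefore means
that all roots $\omega$ of $P$ are real for all real $\kk$.

\medskip
\noindent{\bf Result 2.} {\it For constant $K\not\simeq0$, the following are equivalent.

($a$) The theory is stable in a nonempty open set of inertial frames.

($b$) It is stable in one frame with $G(N)\neq0$.

($c$) Signals have finite speed and do not grow exponentially. That is, there is a closed convex cone
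$\mathcal C\subset\{t>0\}\cup\{0\}$, for some inertial time $t$, such that every smooth, compactly
supported, conserved $J$ has a tempered solution supported in ${\rm supp}\,J+\mathcal C$.

($d$) $K$ is admissible.

In this case $\mathcal C$ can be taken to be the future cone of the metric $q$. A frame with $G(N)\neq0$
is stable if and only if $Q(N)>0$.}
\medskip

The admissible theories have 13 parameters: ten in $Q$ and four in $n$, less one common rescaling.
Since $G(N)>0$ in almost every frame, ($a$) implies ($b$). We prove the other implications in the next
two subsections.

\subsection{IIIb. Factorization}

Assume ($b$). By rescaling $p$ in Eq.~(\ref{P}), we see that the sextic $G-s\,(p^2)^2$ has only real
roots $\omega$, for every $s>0$ and every $\kk$. Its leading coefficient is $G(N)>0$, so by continuity
the same holds for $s=0$.

We first show that {\it for every $\kk\neq0$, there is an $\omega\ge|\kk|$ at which $W=0$.} Suppose not.
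Then $G>0$ for $\omega>|\kk|$. Moreover, $G$ has at most a simple zero at $\omega=|\kk|$. Indeed,
$G=(p\cdot K)^2$ there, and if this vanishes then $\partial_\omega G=-2\omega K^2$. A double zero would
make $K$ null and orthogonal to the null vector $p$, hence parallel to it, giving $W=0$.

The function $u(\omega)=G/(p^2)^2$ is therefore positive on $(|\kk|,\infty)$ and tends to $+\infty$ at both
ends. It has a minimum $s_0>0$ at some $\omega_0$. For $s$ slightly less than $s_0$, Rouch\'e's theorem
gives at least two zeros of $u-s$ near $\omega_0$. Neither is real, which is a contradiction.

Next, write $W=D\,W'$, where the homogeneous polynomial $D$ is the greatest common divisor of the
components of $W$. Since $W(N)\neq0$, we have $D(N)\neq0$. By Gauss's lemma, the components of $W'$ are
also coprime as polynomials in $\omega$ over the rational functions of $\kk$. By B\'ezout's identity, some
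polynomial combination of them is a nonzero polynomial $r(\kk)$.

When $r(\kk)\neq0$, $W'$ vanishes for no $\omega$, so the zero of $W$ found above is a zero of $D$. By
continuity of the roots, $D$ has a real root $\omega\ge|\kk|$ for every $\kk$. Sending $p\to-p$ shows
that it also has a root $\omega\le-|\kk|$. Hence $D$ has degree at least two.

On the other hand, $p\wedge W'=0$ gives $W'=p\wedge n$ with $n$ a nonzero polynomial. Since $W$ is cubic,
$D$ is quadratic and $n$ is constant. We fix their signs so that $Q=\pm D$ has $Q(N)>0$. The positions of
the two roots give $Q\le0$ for $|\omega|\le|\kk|$. This proves Eqs.~(\ref{fact}) and (\ref{C2}).

Finally, $G=Q^2R$, with $R$ as in Eq.~(\ref{R}), so $R$ has only real roots. If $n$ were timelike, $R$
would be positive except on the multiples of $n$, and for generic $\kk$ it would have no real root. Hence
$n^2\le0$, and ($d$) holds with $Q(N)>0$.

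\subsection{IIIc. Stability and signal speed}

Assume ($d$), and take any frame with $Q(N)>0$. Such frames form a nonempty open set. We have
\begin{equation}
P=(p^2)^2-\ell^2Q^2R ,
\end{equation}
and $R>0$ for timelike $p$. The leading coefficient of $P$ in $\omega$ is thus negative.

Suppose first that $\kk\neq0$, and that $Q<0$ and $n\cdot p\neq0$ at $\omega=\pm|\kk|$. Then $Q$ has roots
$\omega_1<-|\kk|$ and $\omega_2>|\kk|$. The form $R$ has exactly one positive eigenvalue, so it has a real
root $\omega_0$. Since $R>0$ for $|\omega|\ge|\kk|$, this root satisfies $|\omega_0|<|\kk|$. The signs of
$P$ are then
\begin{equation}
\begin{array}{c|ccccccc}
\omega&-\infty&\omega_1&-|\kk|&\omega_0&|\kk|&\omega_2&+\infty\\ \hline
P&-&+&-&+&-&+&-
\end{array}
\end{equation}
and all six roots are real. The general case follows by replacing $Q$ with $Q-\epsilon|\kk|^2$, taking
$\kk$ generic, and passing to the limit, since the leading coefficient does not change. This proves
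($a$), and with Sec.~IIIb it proves the last sentence of Result 2.

To obtain ($c$), we use G{\aa}rding's theorem (\cite{Hormander}, Theorem 12.5.1). If the principal part of
a polynomial is nonzero at $N$, and its roots $\omega$ have bounded imaginary parts for real $\kk$, then
it has a retarded fundamental solution. This is supported in the cone dual to $\Gamma$, where $\Gamma$ is
the component containing $N$ of the set on which the principal part is nonzero.

We apply this to $(p^2)^2P$, for which $\Gamma$ is the future half of $\{Q>0\}$. Its dual is the future
cone of $q$. The fundamental solution is tempered, because the reality of the roots gives
$|(p^2)^2P|\ge c\,|{\rm Im}\,\omega|^{10}$. Cramer's rule then solves $(p^2+S)A=-J$ with the required
support. Current conservation gives $\square\,(\partial\cdot A)=0$, so $\partial\cdot A=0$ by retardation,
and $A$ solves Eq.~(\ref{flat}).

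Conversely, assume ($c$). The frames whose time is positive on $\mathcal C\setminus\{0\}$ form a nonempty
open set. In any of them, the Fourier transform of the solution converges for ${\rm Im}\,\omega>0$ and
satisfies Eq.~(\ref{matrix}). By taking $J^\nu=\partial_\mu\Pi^{\mu\nu}$, we can give the transform of $J$
any value orthogonal to $p$. So $p^2+S$ maps $p^\perp$ onto itself, and its determinant there, $p^2P$, is
nonzero. Since nonreal roots come in conjugate pairs, ($a$) follows. This completes the proof of Result 2.

\subsection{IIId. Causality and birefringence}

We conclude the analysis with four consequences.

($i$) {\it Light-cone causality.} If $\mathcal C$ is the light cone, every frame is stable. Then $Q\ge0$
inside the cone and $Q\le0$ outside, so $Q\propto p^2$. Among all dimension-five operators, the only ones
that are stable and never superluminal are therefore $K\simeq p^2n$ with $n^2\le0$. This is the
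higher-derivative Chern-Simons term of~\cite{Campanelli,Ferreira}, and the condition on $n$ parallels the
one known in dimension three~\cite{Adam}.

($ii$) {\it Single-vector models.} Up to an overall sign, the field equations of~\cite{Campanelli}
correspond to
\begin{equation}
\ell K=\left[\,g_1p^2+2g_2(n\cdot p)^2\right]n ,
\end{equation}
where $g_2$ is the Myers-Pospelov coupling. Imposing Eqs.~(\ref{C1}) and (\ref{C2}) on either sign of the
bracket, we find that the model is admissible if and only if
\begin{equation}
n^2\le0,\qquad g_1\neq0,\qquad g_1g_2\le0 .
\end{equation}
The pure Myers-Pospelov model is thus unstable in almost every frame, for any $n_\mu$. The same is true
when both couplings are positive, the case considered in~\cite{Campanelli}. With opposite signs and
$n^2=-1$, the model is stable and birefringent, and the speed of its cone along $n$ is
$\sqrt{1+2|g_2/g_1|}$.

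($iii$) {\it The heavy mode.} In a frame with $Q(N)>0$, write $n=(n^0,\n)$. At $\kk=0$, the two
circular polarizations transverse to $\n$ have response functions proportional to
\begin{equation}
\frac{1}{\omega^2(1\mp\omega/M)},\qquad M=\frac{\mPl}{Q(N)\,|\n|}.
\end{equation}
The residue at $\omega=M$ is negative, while that of a photon is positive. Every admissible theory thus
contains a ghost of mass $M$, as does the three-dimensional model of~\cite{Deser}. The ghost does not
spoil linear stability, but we make no claim about unitarity or interactions.

($iv$) {\it Birefringence.} Let $\hat p=(1,\hat\kk)$. To first order in $\ell$, Eq.~(\ref{P}) splits the
two photon frequencies by
\begin{equation}
\label{split}
\Delta\omega=\ell\,|\kk|^2\,\big|Q(\hat p)\,(n\cdot\hat p)\big| .
\end{equation}
Let $v(\hat\kk)\ge1$ be the speed of a plane front, defined by $Q(v,\hat\kk)=0$. Factorizing $Q$ in
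$\omega$ gives
\begin{equation}
\Delta\omega=\frac{|\kk|^2}{M}\,\big[v(\hat\kk)-1\big]\big[v(-\hat\kk)+1\big]\,
\frac{|n^0-\n\cdot\hat\kk|}{|\n|}.
\end{equation}
Birefringence is therefore proportional to the superluminal excess of the front. Since $|n^0|\le|\n|$, it
vanishes on a circle of the sky, which shrinks to a point for null $n$. In particular, no admissible
theory has nonzero isotropic birefringence.

More precisely, the pattern $\hat p\cdot K(\hat p)$, which encodes the 16 birefringent coefficients,
comes from an admissible theory if and only if it equals $Q_0(\hat p)\,(n\cdot\hat p)$, with $n^2\le0$
and $Q_0$ a quadratic form that is nonpositive on the light cone. Necessity is Result 2. For sufficiency,
take $Q=Q_0+a\,p^2$, with $a$ so large that $Q(N)>0$. Then $Q$ is convex in $\omega$ and nonpositive at
$\omega=\pm|\kk|$, so Eq.~(\ref{C2}) holds. The added term vanishes on Maxwell solutions, and it is
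removed at first order by a field redefinition. Such terms have been used to obtain well-posed
formulations of gravitational effective theories~\cite{Figueras}.

\section{IV. Conclusions}

We have studied Maxwell theory with the most general quadratic dimension-five operator built from the
field strength, without assuming that the background is a four-vector.

In curved spacetime, a Maxwell-type energy estimate uniform in the Planck mass forces the background to
be the product of a nontimelike vector and a second metric whose cone contains the light cone. If the
vector is spacelike, its twist cannot be spacelike. When these conditions hold strictly, or with
vanishing twist, we have proved the estimate and the existence of retarded solutions. These results are
local. We have not decided sufficiency for a null vector, for a twist that is null or vanishes only on
part of a neighborhood, or for cones that touch. The last case includes the admissible single-vector
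models of Sec.~IIId.

In Minkowski spacetime no case is left open. Stability with finite signal speed holds exactly on a
13-parameter family within the 36 coefficients, and light-cone causality leaves only the
higher-derivative Chern-Simons term. All the other stable theories are birefringent, with a pattern that
vanishes on a circle or at a point of the sky. The classification concerns dimension-five operators
alone, and it need not survive the addition of operators of other dimensions.

\end{document}
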